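\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The smoothest one-sided average]{The Smoothest One-Sided Average and a Sharp Uncertainty Principle on the Half-Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An average that uses only the past of a signal $f$ is a convolution $u*f$ with a probability density $u$ on $[0,\infty)$. Steinerberger asked which such $u$, with a given moment, minimizes the norm $\|\xi\,\widehat u\|_{L^\infty}$ of the map $f\mapsto (u*f)'$ on $L^2(\mathbb{R})$. We answer this question for all moments of order $1\le\alpha\le 2$. For the mean delay the answer is the sharp inequality
$$\|\xi\,\widehat u\|_{L^\infty(\mathbb{R})}\int_0^\infty x\,u(x)\,dx\ \geq\ \frac{\pi}{4},$$
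whose only extremizer, up to dilation, is an explicit compactly supported Bessel integral. For each $\alpha\in[1,2]$ the extremizer is unique up to dilation, has compact support and is generated by a Dirac system. For $\alpha=2$ the potential of this system is given by a pendulum. We also determine the smoothest one-sided moving average of a time series for every value of the lag.
\end{abstract}
\maketitle

\section{Introduction and Motivation}

How should a noisy daily measurement be reported? The usual remedy for noise is to average, but tomorrow's value is not available today. The average can only involve the past, and so it trails behind the data. A longer memory gives a smoother curve and a longer delay.
\begin{quote}
\textbf{Question.} Among all averages that use only the past and have a given delay, which one is the smoothest?
\end{quote}

A one-sided average has the form
$$(u*f)(t)=\int_0^\infty f(t-x)u(x)\,dx,\qquad u\ge0,\qquad \int_0^\infty u(x)\,dx=1 .$$
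Following Steinerberger \cite{St}, we fix the scale by a moment $\int x^\alpha u$ and measure the roughness of the output by
$$S(u)=\sup_{0\neq f\in L^2}\frac{\|(u*f)'\|_{L^2}}{\|f\|_{L^2}}=\|\xi\,\widehat u\|_{L^\infty},\qquad\text{where}\quad \widehat u(\xi)=\int u(x)e^{-i\xi x}dx .$$
The cases $\alpha=1$ and $\alpha=2$ are the mean delay and the mean square delay. It is shown in \cite{St} that $S(u)^\alpha\int|x|^\alpha u$ is bounded below by a positive constant, and that for two-sided averages the uniform density is a local minimizer among even functions on its support when $\alpha\in\{2,\dots,6\}$. The one-sided problem is singled out in the introduction of that paper and is its Open Problem~(5).

Later work has been about symmetric kernels. Cho \& Park \cite{CP} studied the hypergeometric sign pattern behind the local result. Kravitz \& Steinerberger \cite{KS}, Richardson \cite{Ri} and Gait\'an, Garz\'on \& Madrid \cite{GGM} found sharp constants for symmetric kernels on $\{-n,\dots,n\}$ and several orders of derivatives. In those problems $\widehat u$ is real and of bounded degree, so equioscillation is available. On the half-line $\widehat u$ is complex, the support is unknown, and the constraint $u\geq0$ is essential, because a signed kernel can have mean delay zero. As far as we know, no sharp constant or extremizer was known there for any $\alpha$.

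Other axioms for one-sided averages lead to the exponential density and its convolutions \cite{Li,St2}. The exponential density $e^{-x}$ and the uniform density on $[0,1]$ both have $S(u)\int xu=1$. It turns out that neither is optimal.

\section{The Results}

\subsection{An Uncertainty Principle on the Half-Line} For the mean delay everything is explicit. Let $J_1$ be the Bessel function of order one.

\begin{theorem}[Mean Delay]\label{t1}
Every probability density $u$ on $[0,\infty)$ satisfies
$$\|\xi\,\widehat u\|_{L^\infty}\int_0^\infty x\,u(x)\,dx\ge\frac\pi4 .$$
Equality holds if and only if $u(x)=c\,u_1(cx)$ for some $c>0$, where $u_1$ vanishes outside $[0,1]$ and
$$u_1(x)=\frac{\pi^2}{2}\int_x^1\sqrt{\frac{1-y}{y}}\;J_1\Big(\pi\sqrt{y(1-y)}\Big)\,dy,\qquad 0\le x\le1 .$$
\end{theorem}

The kernel decreases from $u_1(0)=\pi$ to $u_1(1)=0$, since $J_1>0$ on $(0,\pi/2]$, and its mean is $1/4$. So the smoothest average gives more weight to the recent past and ignores everything older than four times its mean delay. Neither property was assumed.

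\subsection{Other Moments} The kernel $u_1$ belongs to a larger family. Let $\Q$ be the set of continuous functions $q:[0,1]\to[0,\infty)$ with $q(t)=q(1-t)$ and $\int_0^1q=\pi/2$, and put $\theta(t)=\int_0^tq$. For $s\in\mathbb{C}$ consider the Dirac system
\begin{equation}\label{sys}
y_1'=-q\,y_2,\qquad y_2'=q\,y_1-s\,y_2,\qquad y_1(0)=1,\quad y_2(0)=0 .
\end{equation}
We will see that $y_1(1)/s$, as a function of $s$, is the Laplace transform of a nonnegative function $u^q$ supported in $[0,1]$. Also, for each $t\in[0,1]$,
$$Y_t=y_1(t)y_2(1-t)+y_2(t)y_1(1-t)$$
is the Laplace transform of a signed measure on $[0,1]$, which we denote by the same letter. The optimal potential is selected by the equation
\begin{equation}\label{EL}
\kappa\,q(t)=\int_0^1\alpha x^{\alpha-1}\,dY_t(x)\qquad(0\le t\le1),\qquad \kappa\ \text{constant}.
\end{equation}

\begin{theorem}[The Smoothest One-Sided Average]\label{t2}
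Let $1\le\alpha\le2$. Then \eqref{EL} has a solution $q\in\Q$. For any such solution put $u_\alpha=u^q/\int u^q$. Every probability density $u$ on $[0,\infty)$ satisfies
$$S(u)^\alpha\int_0^\infty x^\alpha u(x)\,dx\ \ge\ c_\alpha:=S(u_\alpha)^\alpha\int_0^1x^\alpha u_\alpha(x)\,dx,$$
with equality if and only if $u$ is a dilate of $u_\alpha$. The kernel $u_\alpha$ is Lipschitz on $[0,\infty)$, positive on $[0,1)$ and zero on $[1,\infty)$, and
$$u_\alpha(0)=S(u_\alpha)=\lim_{\xi\to\infty}|\xi\,\widehat{u_\alpha}(\xi)| .$$
The function $|\xi\,\widehat{u_\alpha}(\xi)|$ attains its maximum exactly once in each of the intervals $(2\pi(k-1),2\pi k)$, $k\ge1$.
\end{theorem}

Theorem \ref{t1} corresponds to the constant potential. The case $\alpha=2$ can be integrated as well.

\begin{proposition}
Let $\mu\in(0,1)$ and $M$ be defined by
$$\int_0^{\pi/2}\frac{\mu\,d\phi}{\sqrt{1-\mu\sin\phi}}=2,\qquad M=\frac\mu4\int_0^{\pi/2}\frac{\sin\phi\,d\phi}{\sqrt{1-\mu\sin\phi}} .$$
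For $\alpha=2$ the potential $q=\theta'$ and the sharp constant are given by
$$\theta'=\frac2\mu\sqrt{1-\mu\sin2\theta},\qquad c_2=\frac13+\frac1{12M^2}.$$
\end{proposition}

Numerically $\mu\approx0.804$ and $c_2\approx0.989$. For comparison, the uniform density gives $4/3$ and the exponential density gives $2$.

The proof of Theorem \ref{t2} rests on four facts.
\begin{enumerate}
\item For imaginary $s$ the flow of \eqref{sys} is unitary, so $S(u^q)\le1$. Since its total angle is only $\pi/2$, we also have $u^q\ge0$.
\item If $q$ solves \eqref{EL}, the frequencies at which $|\xi\,\widehat{u^q}(\xi)|=1$ interlace with $2\pi\mathbb{Z}$.
\item These frequencies are the nodes of a summation formula whose coefficients have exactly the phases of $i\xi\,\widehat{u^q}(\xi)$.
\item Because of the interlacing, mass outside $[0,1]$ enters this formula with a favorable sign.
\end{enumerate}

Several of the tools are classical. The map $q\mapsto y(1)$ is the $SU(2)$ nonlinear Fourier transform \cite{AMT,Ts}, and its use for constructing bounded transfer functions is familiar from pulse design \cite{SLR} and quantum signal processing \cite{AMT}. Products such as $Y_t$ are the squared eigenfunctions of inverse scattering \cite{AKNS}. We locate zeros by a method of Hurwitz and P\'olya (see \cite{DR,Po}), and the use of an interpolation formula to get a sharp bound follows the classical proofs of Bernstein's inequality (see \cite{DS}). The function $\cos\big(\frac12\sqrt{\xi^2+\pi^2}\big)$, which appears in $\widehat{u_1}$, is a continuous version of Richardson's extremal polynomial \cite{Ri}.

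\subsection{Time Series} A one-sided moving average is given by weights $v_j\ge0$, $j\ge0$, with $\sum v_j=1$. Its lag and its roughness are
$$\ell(v)=\sum_{j\ge0}jv_j,\qquad S(v)=\max_{|z|=1}\Big|(1-z)\sum_{j\ge0}v_jz^j\Big|\in(0,2].$$
Here $S(v)$ is the norm of $f\mapsto\nabla(v*f)$ on $\ell^2(\mathbb{Z})$, the quantity studied in \cite{KS}. All simple moving averages and all exponential moving averages satisfy $S(v)(\ell(v)+\frac12)=1$.

Let $O(\gamma)$ be the matrix of rotation by $\gamma$ and let $D=\operatorname{diag}(1,z)$. For an integer $n\ge1$ and $\frac{\pi}{2n+2}\le\gamma\le\frac\pi{2n}$, put $\beta=\frac\pi4-\frac{(n-1)\gamma}2$. The upper left entry of
\begin{equation}\label{prod}
O(\beta)\,D\,\big(O(\gamma)D\big)^{n-1}O(\beta)
\end{equation}
is a polynomial that vanishes at $z=1$. Divide it by $1-z$ and let $v^{n,\gamma}$ be the resulting sequence of $n$ coefficients, normalized to have sum one.

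\begin{theorem}[The Smoothest Moving Average]\label{t3}
The weights $v^{n,\gamma}$ are nonnegative, and
$$S(v^{n,\gamma})=\frac{2\sin\gamma}{\sin n\gamma},\qquad \ell(v^{n,\gamma})=\frac{n-1}2-\frac{n\cos\gamma}{4\sin n\gamma}+\frac{\cos n\gamma}{4\sin\gamma}.$$
For every $0<\varepsilon\le2$, exactly one moving average has least lag subject to $S(v)\le\varepsilon$. It has $S(v)=\varepsilon$ and is given as follows.
\begin{enumerate}
\item If $2\tan\frac\pi{2n+2}\le\varepsilon<2\sin\frac\pi{2n}$, it is $v^{n,\gamma}$, where $2\sin\gamma=\varepsilon\sin n\gamma$.
\item If $2\sin\gamma\le\varepsilon\le2\tan\gamma$ with $\gamma=\frac\pi{2n+2}$, it is a convex combination of $v^{n,\gamma}$ and $v^{n+1,\gamma}$. The function $S$ is affine on the segment between them.
\end{enumerate}
\end{theorem}

The two cases cover $(0,2]$. As $\varepsilon\to0$ the least lag is asymptotic to $\pi/(4\varepsilon)$, about $21\%$ less than the lag of an equally smooth simple or exponential moving average.

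\subsection{Open Problems}
\begin{enumerate}
\item Our results do not cover $\alpha<1$ or $\alpha>2$, because the proof uses that $(x^\alpha)''$ is completely monotone. Does \eqref{EL}, perhaps with a signed potential, still give the extremizer?
\item Is $u_\alpha$ decreasing for $1<\alpha\le2$, as it is for $\alpha=1$?
\item What is the smoothest one-sided average when roughness is measured by a higher derivative?
\end{enumerate}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

We first construct the kernels $u^q$ and solve \eqref{EL}. We then locate the extremal frequencies and prove the summation formula, from which the theorems follow quickly. Throughout, $w(x)=x^\alpha$ with $1\le\alpha\le2$, and $\La$ is the Laplace transform. We identify a measure on $[0,1]$ with its Laplace transform and write $\pair{Y}{f}=\int f\,dY$. Thus $Y(s)=\pair{Y}{e^{-sx}}$, and products correspond to convolutions.

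\subsection{Kernels from rotations} Let $q\in\Q$ and
$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad P=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad\Lambda=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
The system \eqref{sys} reads $y'=(qJ-sP)y$. Its propagator from time $a$ to time $b$ is
\begin{equation}\label{series}
T(b,a)=\sum_{n\ge0}\ \int\limits_{a<t_1<\dots<t_n<b}e^{-s(b-t_n)P}J\cdots Je^{-s(t_1-a)P}\prod_{j=1}^nq(t_j)\,dt_j .
\end{equation}
Each entry of the matrix product is $0$ or $\pm e^{-sx}$, where $x$ is the total length of every second interval in the partition of $[a,b]$ by the $t_j$. Hence the entries of $T(b,a)$ are real measures on $[0,b-a]$ of total variation at most $e^{\pi/2}$. They depend continuously on $q$ in total variation, uniformly in $a$ and $b$. Using $x$ in place of $t_n$ as a variable of integration shows that the terms with $n\ge1$ add up to a density bounded by $e^{\pi/2}\|q\|_\infty$. So the only atoms are $\delta_0$ in $T_{11}$ and $\delta_{b-a}$ in $T_{22}$.

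From $JPJ^{-1}=I-P$ and from the symmetry of $q$ we get
\begin{equation}\label{sym}
JT(b,a;s)J^{-1}=e^{-s(b-a)}T(b,a;-s),\qquad T(1-a,1-b)=\Lambda T(b,a)^{\mathsf T}\Lambda .
\end{equation}
Write $F(s)=y_1(1)$ and $G(s)=y_2(1)$. Then \eqref{sym} gives
$$T(1,0)=\begin{pmatrix}F(s)&-G(s)\\G(s)&e^{-s}F(-s)\end{pmatrix},\qquad G(-s)=e^sG(s).$$
At $s=0$ we have $y=(\cos\theta,\sin\theta)$, so $F(0)=0$ and $G(0)=1$. Put
$$A(\xi)=e^{i\xi/2}F(i\xi),\qquad B(\xi)=e^{i\xi/2}G(i\xi).$$
The entire function $B$ is even and real on $\mathbb{R}$. For real $\xi$ the matrix $qJ-i\xi P$ is skew-Hermitian, so
\begin{equation}\label{unit}
e^{i\xi/2}\,T(1,0;i\xi)=\begin{pmatrix}A&-B\\B&\overline A\end{pmatrix},\qquad|A|^2+B^2=1 .
\end{equation}

\begin{lemma}\label{pos}
For $x\ge0$ let $u_{a,b}(x)$ be the mass that $T_{11}(b,a)$ gives to $[0,x]$. Then $u_{a,b}\ge0$. The function $u^q=u_{0,1}$ is Lipschitz on $[0,\infty)$, vanishes on $[1,\infty)$, and satisfies $u^q(0)=1$ and $s\La u^q=F$. If $q(0)>0$, then $u^q>0$ on $[0,1)$.
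\end{lemma}

\begin{proof}
Grouping the terms of \eqref{series} by the first and the last of the $t_j$ gives
$$T_{11}(b,a)=\delta_0-\iint_{a<t<t'<b}q(t)q(t')\,T_{22}(t',t)\,dt\,dt' .$$
By \eqref{sym}, $T_{22}(t',t)$ is the image of $T_{11}(t',t)$ under $x\mapsto t'-t-x$. The total mass of $T_{11}(b,a)$ is $\cos(\theta(b)-\theta(a))$. Subtracting the mass of $(x,\infty)$, we find
\begin{equation}\label{volt}
u_{a,b}(x)=\cos\big(\theta(b)-\theta(a)\big)+\iint\limits_{\substack{a<t<t'<b\\ t'-t>x}}q(t)q(t')\,u_{t,t'}(t'-t-x)\,dt\,dt' .
\end{equation}
The cosine is nonnegative because $\theta(1)=\pi/2$. Iterating \eqref{volt} $n$ times writes $u_{a,b}(x)$ as a sum of nonnegative terms and a remainder of size at most $e^{\pi/2}(\pi/2)^{2n}/(2n)!$. Hence $u_{a,b}\ge\cos(\theta(b)-\theta(a))\ge0$.

If $q(0)>0$ and $x<1$, the integrand in the formula for $u_{0,1}(x)$ is positive for $t$ near $0$ and $t'$ near $1$. The other claims hold because $F$ has total mass zero and equals $\delta_0$ plus a bounded density on $[0,1]$.
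\end{proof}

In particular $i\xi\,\widehat{u^q}(\xi)=F(i\xi)$. This has modulus at most $1$ by \eqref{unit}, and it tends to $1$ as $\xi\to\infty$ by the Riemann--Lebesgue lemma. So $S(u^q)=1$, and the supremum is attained exactly at the real zeros of $B$.

\subsection{The potential} Along with $Y_t$ we use
$$X_t=y_2(t)y_1(1-t)-y_1(t)y_2(1-t),\qquad Z_t=y_1(t)y_1(1-t)+y_2(t)y_2(1-t).$$
All three are measures on $[0,1]$ of uniformly bounded variation, and $X_t$ has a density bounded by $C\|q\|_\infty$. At the endpoints,
\begin{equation}\label{ends}
X_1=-X_0=Y_0=Y_1=G,\qquad Z_0=Z_1=F .
\end{equation}
From \eqref{sys} and the symmetry of $q$ we obtain $\partial_tX=2qZ-sY$, $\partial_tY=-sX$ and $\partial_tZ=-2qX$. Exponentials span a dense subspace of $C^1[0,1]$, so for all $f\in C^1[0,1]$
\begin{equation}\label{weak}
\begin{gathered}
\partial_t\pair{X_t}f=2q\pair{Z_t}f+\pair{Y_t}{f'},\\
\partial_t\pair{Y_t}f=\pair{X_t}{f'},\qquad\partial_t\pair{Z_t}f=-2q\pair{X_t}f .
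\end{gathered}
\end{equation}
Since $X_t$ has a bounded density, the integrated form of the second identity holds for all absolutely continuous $f$.

The assumption $1\le\alpha\le2$ enters through the representation
$$w''(x)=\int_{[0,\infty)}e^{-\sigma x}\,d\tau(\sigma),\qquad\tau\ge0 .$$
Here $\tau=0$ for $\alpha=1$, $\tau=2\delta_0$ for $\alpha=2$, and $d\tau$ is a positive multiple of $\sigma^{1-\alpha}d\sigma$ in between. We therefore look at \eqref{sys} for real $s=\sigma\ge0$. Lemma \ref{pos} gives $y_1\ge0$, and the second equation in \eqref{sys} then gives $y_2\ge0$. Moreover $(|y|^2)'=-2\sigma y_2^2\le0$. It follows that
\begin{equation}\label{signs}
0\le Y_t(\sigma)\le|y(t)|\,|y(1-t)|\le1=Y_t(0),\qquad Z_t(\sigma)\ge0,\qquad G(\sigma)\ge0 .
\end{equation}

\begin{lemma}\label{exist}
Equation \eqref{EL} has a solution $q\in\Q$. Every solution in $\Q$ is Lipschitz and has $\kappa>0$ and $q(0)>0$.
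\end{lemma}

\begin{proof}
For $q\in\Q$ let $\Phi_q(t)=\pair{Y_t}{w'}$ be the right side of \eqref{EL}. It is symmetric about $1/2$ and bounded uniformly in $q$. By \eqref{weak} it is Lipschitz with constant $C\|q\|_\infty\|w''\|_{L^1(0,1)}$. By \eqref{signs},
$$\Phi_q(t)=w'(0)+\int\frac{1-Y_t(\sigma)}\sigma\,d\tau(\sigma)\ge0,$$
where the integrand at $\sigma=0$ is understood as a limit.

We also need a uniform lower bound. For $0\le s=\sigma\le1$ write $y=|y|(\cos\phi,\sin\phi)$ with $0\le\phi\le\pi/2$. Then
$$\phi'=q-\sigma\sin\phi\cos\phi,\qquad(\log|y|)'=-\sigma\sin^2\phi .$$
Since $\theta(1/2)=\pi/4$, we have $\phi\ge\pi/4-1/2>0$ on $[1/2,1]$. Hence $Y_t(\sigma)\le|y(t)|\le e^{-c\sigma}$ for $t\ge3/4$, with an absolute constant $c>0$. So on $[3/4,1]$ the function $\Phi_q$ is bounded below by a positive constant that depends only on $\alpha$.

Therefore $q\mapsto\frac\pi2\Phi_q/\int_0^1\Phi_q$ maps $\Q$ continuously into $\{q\in\Q:q\le C_0\}$ for some $C_0=C_0(\alpha)$. This is a closed convex subset of $C[0,1]$, and its image is uniformly Lipschitz. Schauder's theorem gives a fixed point, which solves \eqref{EL}. The properties of $\Phi_q$ give the second assertion.
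\end{proof}

From now on $q$ is a solution of \eqref{EL}, and $q_0=q(0)=q(1)$.

\subsection{The extremal frequencies} We now use \eqref{EL} to produce a special solution of the Dirac system at each real frequency. For $\xi>0$ let
$$f(x)=f_\xi(x)=\frac1{\xi^2}\Big(w'(x)+\int\frac{\sigma e^{-\sigma x}}{\sigma^2+\xi^2}\,d\tau(\sigma)\Big).$$
Then $f\in C^2[0,1]$, and
\begin{equation}\label{ode}
f'(x)=\int\frac{e^{-\sigma x}}{\sigma^2+\xi^2}\,d\tau(\sigma),\qquad f''+\xi^2f=w' .
\end{equation}
Define a real vector $V(t)$ by
$$V_1=\pair{X_t}{f'},\qquad V_2=\xi\pair{Y_t}f,\qquad V_3=\pair{Z_t}{f'}+\frac\kappa2 .$$
By \eqref{EL}, \eqref{ends} and \eqref{signs} we have $V_2\ge\kappa q/\xi$, $V_3\ge\kappa/2$ and $V_1(1)\ge0$. So $V_2(1)+iV_1(1)$ is nonzero, and its argument $\eta(\xi)$ lies in $[0,\pi/2)$.

\begin{lemma}\label{nodes}
The zeros of $B$ are real and simple. They are $\pm\xi_k$, $k\ge1$, where $2\pi(k-1)<\xi_k<2\pi k$. Moreover
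$$(-1)^kB'(\xi_k)>0,\qquad A(\xi_k)=(-1)^ke^{-i\eta(\xi_k)},\qquad\lim_{k\to\infty}|\xi_kB'(\xi_k)|=q_0 .$$
\end{lemma}

\begin{proof}
Fix $\xi>0$. Equations \eqref{EL}, \eqref{weak} and \eqref{ode} give
$$V_1'=2qV_3-\xi V_2,\qquad V_2'=\xi V_1,\qquad V_3'=-2qV_1 .$$
Thus $|V|$ is constant, and the stereographic projection $\zeta=(V_1-iV_2)/(|V|+V_3)$ satisfies
$$\zeta'=q(1+\zeta^2)-i\xi\zeta .$$
This says that $\exp(-\int_0^tq\zeta)\,(1,\zeta(t))^{\mathsf T}$ solves $y'=(qJ-i\xi P)y$. The signs of $V_2$ and $V_3$ show that $|\zeta|<1$ and that
$$\varphi:=-\int_0^1q\operatorname{Im}\zeta\,dt\in\Big(0,\frac\pi2\Big).$$
By \eqref{ends} there is $r\in(0,1)$ with $\zeta(1)=-ire^{i\eta}$ and $\zeta(0)=-ire^{-i\eta}$. The flow is unitary, so $\exp(-\int_0^1q\zeta)$ has modulus one and equals $e^{i\varphi}$. With $\Theta=\xi/2+\varphi+\eta$, formula \eqref{unit} gives
$$Ae^{i\eta}+irB=e^{i\Theta},\qquad B-ir\,\overline{Ae^{i\eta}}=-ire^{i\Theta}.$$
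Eliminating $A$, we obtain
\begin{equation}\label{phase}
B(\xi)=\frac{2r}{1+r^2}\sin\Theta,\qquad\frac\xi2<\Theta<\frac\xi2+\pi .
\end{equation}
Together with $B(0)=1$, this shows that $(-1)^kB(2\pi k)>0$ for all $k\ge0$. So $B$ has a zero $\xi_k$ in each interval $(2\pi(k-1),2\pi k)$. At this zero \eqref{phase} forces $\Theta=k\pi$, which gives the value of $A(\xi_k)$.

To count the zeros, integrate by parts in $G=\int_0^1q(t)y_1(t)e^{-s(1-t)}dt$:
$$sG(s)-q_0(1-e^{-s})=q_0(F(s)-1)-\int_0^1(q'y_1-q^2y_2)\,e^{-s(1-t)}dt .$$
The right side is the Laplace transform of a bounded function on $[0,1]$. Hence the density $g$ of $G$ is Lipschitz on $[0,1]$, and by the Riemann--Lebesgue lemma
\begin{equation}\label{asym}
sG(s)=q_0(1-e^{-s})+o\big(\max(1,|e^{-s}|)\big)\qquad\text{as }|s|\to\infty .
\end{equation}
On the circles $\Gamma_N=\{|s|=(2N+1)\pi\}$ we have $|1-e^{-s}|\ge c\max(1,|e^{-s}|)$. By Rouch\'e's theorem, $G$ has exactly $2N$ zeros inside $\Gamma_N$ for large $N$. So the zeros found above are simple and there are no others. This also determines the sign of $B'(\xi_k)$.

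Finally, \eqref{asym} says that $\xi B(\xi)=2q_0\sin(\xi/2)+o(1)$ in a horizontal strip. Thus $\sin(\xi_k/2)\to0$, and Cauchy's estimate gives $\xi_kB'(\xi_k)=q_0\cos(\xi_k/2)+o(1)$.
\end{proof}

\subsection{A summation formula on the half-line} Put $\xi_{-k}=-\xi_k$ and $\lambda=\pair Gw$. The next lemma plays the role that the Shannon--Whittaker formula has in \cite{St}, but it applies to kernels with arbitrary support in $[0,\infty)$.

\begin{lemma}\label{sum}
There are summable weights $\nu_k>0$ and a function $\rho$ on $[0,\infty)$, with $\kappa\le\rho(x)\le C(1+x)^\alpha$, such that
\begin{equation}\label{formula}
\int_0^\infty(\lambda-x^\alpha)v(x)\,dx+\int_1^\infty\rho(x-1)v(x)\,dx=\sum_{k\ne0}\nu_k\,F(i\xi_k)\,\overline{i\xi_k\widehat v(\xi_k)}
\end{equation}
for every real function $v$ on $[0,\infty)$ with $(1+x)^\alpha v\in L^1$ and $S(v)<\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: the function $\rho$.} Let $m(x)=\int_0^1g(y)w(x+y)\,dy-\lambda$. Then $m(0)=0$, and by \eqref{EL}, \eqref{ends} and \eqref{signs},
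$$m'(0)=\kappa q_0,\qquad m''(x)=\int e^{-\sigma x}G(\sigma)\,d\tau(\sigma)\ge0 .$$
We will define $\rho$ by
\begin{equation}\label{rho}
\La\rho=\frac{\La m}G=\big(s^2\La m\big)\cdot\frac1{1-e^{-s}}\cdot\frac{1-e^{-s}}{s^2G(s)},\qquad\operatorname{Re}s>0 .
\end{equation}
The first two factors are the transforms of the positive measures $\kappa q_0\delta_0+m''dx$ and $\sum_{j\ge0}\delta_j$. For the third factor, note that $(1-e^{-s})/(sG(s))$ is even and equals $2\sin(\xi/2)/(\xi B(\xi))$ at $s=i\xi$. By \eqref{asym} it tends to $1/q_0$ uniformly on $\Gamma_N$. The residue theorem gives
$$\frac{1-e^{-s}}{sG(s)}=\frac1{q_0}+\sum_{k\ge1}\frac{d_k}{s^2+\xi_k^2},\qquad d_k=-\frac{4\sin(\xi_k/2)}{B'(\xi_k)} .$$
The interlacing in Lemma \ref{nodes} shows that $d_k>0$, and setting $s=0$ shows that $\sum d_k/\xi_k^2<\infty$. So the third factor in \eqref{rho} is the transform of the bounded function
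$$E(x)=\frac1{q_0}+\sum_{k\ge1}d_k\frac{1-\cos\xi_kx}{\xi_k^2}\ \ge\ \frac1{q_0}.$$
The convolution $\rho$ of these three objects satisfies $\kappa\le\rho(x)\le C(1+x)m'(x)$, which gives the stated bounds.

\emph{Step 2: a trigonometric series.} Let $p=\lambda-w$ and $h(x)=p(x)+\rho(x-1)\mathbf 1_{x>1}$, so that the left side of \eqref{formula} is $\int hv$. Since $m(x)=-\int_0^1g(y)p(x+y)\,dy$, we have $\La m=R(s)-G(-s)\La p$, where
$$R(s)=\int_0^1g(y)\int_0^yp(z)e^{s(y-z)}\,dz\,dy .$$
Using $G(-s)=e^sG(s)$ we conclude that $\La h=R(s)/G(-s)$.

We can write $R(s)=\int_0^1K(x)e^{sx}dx$ with $K(x)=\int_x^1g(y)p(y-x)\,dy$. Here $K(1)=0$, and $K(0)=0$ by the choice of $\lambda$. The derivative
$$K'(x)=-\lambda g(x)+\int_x^1g(y)w'(y-x)\,dy$$
is Lipschitz. Hence $R(s)=O(|s|^{-2}\max(1,|e^s|))$. By \eqref{asym}, the function $R(s)/(sG(-s))$ is $O(|s|^{-2})$ on $\Gamma_N$, so it is the sum of its principal parts. Its poles are at $0$ and at the points $i\xi_k$. Since $G(-i\xi)=e^{i\xi/2}B(\xi)$, the residue at $i\xi_k$ is
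$$\frac{e^{-i\xi_k/2}R(i\xi_k)}{\xi_kB'(\xi_k)} .$$

We compute its phase for $\xi=\xi_k$, $k\ge1$. The inner integral in the definition of $R(i\xi)$ solves $\psi'-i\xi\psi=p$. We may replace it by any other solution, because $\pair G{e^{i\xi x}}=G(-i\xi)=0$. By \eqref{ode}, one solution is $\psi=\frac i\xi(p+f')-f$. Since $\pair Gp=0$,
$$R(i\xi_k)=\frac{iV_1(1)-V_2(1)}{\xi_k}=-|R(i\xi_k)|\,e^{-i\eta(\xi_k)}\neq0 .$$
By Lemma \ref{nodes} the residue is therefore $-\nu_kF(i\xi_k)$, where
$$\nu_k=\frac{|R(i\xi_k)|}{|\xi_kB'(\xi_k)|}>0,\qquad\nu_k=O(k^{-2}).$$
By conjugation the same holds for negative $k$, with $\nu_{-k}=\nu_k$. Inverting the Laplace transform gives
$$H(x):=\int_0^xh=R(0)-\sum_{k\ne0}\nu_kF(i\xi_k)e^{i\xi_kx},\qquad x\ge0 .$$

\emph{Step 3: integration by parts.} Let $v_\epsilon$ be the convolution of $v$ with a smooth probability density supported in $(0,\epsilon)$. Then $v_\epsilon'\in L^1$, and $v_\epsilon$ vanishes at $0$ and at infinity. As $H$ is bounded, $\int hv_\epsilon=-\int Hv_\epsilon'$. This is \eqref{formula} for $v_\epsilon$. Now let $\epsilon\to0$. The left side converges because $v_\epsilon\to v$ in $L^1((1+x)^\alpha dx)$. The right side converges by dominated convergence, because $S(v_\epsilon)\le S(v)$.
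\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{t2}]
The existence of $q$ and the listed properties of $u_\alpha$ follow from Lemmas \ref{pos}--\ref{nodes}. For $v=u^q$, formula \eqref{formula} reads $\int(\lambda-x^\alpha)u^q=\sum\nu_k$. So every $v\ge0$ as in Lemma \ref{sum} with $S(v)\le1$ satisfies
\begin{equation}\label{main}
\int_0^\infty(\lambda-x^\alpha)v\,dx+\kappa\int_1^\infty v\,dx\ \le\ \int_0^1(\lambda-x^\alpha)u^q\,dx .
\end{equation}
Let $M=\int u^q$, and let $u$ be a probability density on $[0,\infty)$. We may assume that $S(u)$ and $\int x^\alpha u$ are finite. The function $v(x)=u(x/L)/S(u)$ with $L=MS(u)$ has $S(v)=1$ and $\int v=M$. By \eqref{main},
$$S(u)^\alpha\int x^\alpha u=\frac{\int x^\alpha v}{M^{\alpha+1}}\ge\frac{\int x^\alpha u^q}{M^{\alpha+1}}=c_\alpha .$$

Suppose that equality holds. Then $v$ vanishes on $(1,\infty)$, and $i\xi_k\widehat v(\xi_k)=F(i\xi_k)$ for all $k$, because every $\nu_k$ is positive. By Lemma \ref{nodes} the function $\La(v-u^q)/G$ is entire. By \eqref{asym} and the Riemann--Lebesgue lemma it is $o(|s|)$ on $\Gamma_N$, so it is constant. It vanishes at $s=0$, and hence $v=u^q$. Conversely, both sides of the inequality are invariant under dilation.
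\end{proof}

We record two formulas. Applying \eqref{main} to $u^q(x/L)$ shows that $\lambda ML-L^{\alpha+1}\int x^\alpha u^q$ is maximal at $L=1$, so $\lambda M=(\alpha+1)\int x^\alpha u^q$. Also, $M=F'(0)$ and $\partial_sT(1,0)=-\int_0^1T(1,t)PT(t,0)\,dt$. Therefore
\begin{equation}\label{const}
c_\alpha=\frac\lambda{(\alpha+1)M^\alpha},\qquad M=\int_0^1\sin\theta\cos\theta\,dt .
\end{equation}
Note also that $\pair Gx=1/2$, because $g(x)=g(1-x)$.

\subsection{The cases $\alpha=1$ and $\alpha=2$}

\begin{proof}[Proof of Theorem \ref{t1}]
For $\alpha=1$ the right side of \eqref{EL} is $Y_t(0)=1$, so $q=\pi/2$. Then $\lambda=1/2$ and $M=1/\pi$, and \eqref{const} gives $c_1=\pi/4$. For constant $q$, the term $n=2j$ of \eqref{series} contributes to $F$ the density
$$(-1)^jq^{2j}\,\frac{x^{j-1}}{(j-1)!}\,\frac{(1-x)^j}{j!},$$
since $j$ of the intervals have total length $x$ and the other $j+1$ have total length $1-x$. Summing over $j\ge1$, we get
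$$(u^q)'(x)=-\frac\pi2\sqrt{\frac{1-x}x}\;J_1\Big(\pi\sqrt{x(1-x)}\Big),\qquad0<x<1 .$$
Since $u^q(1)=0$ and $u_1=\pi u^q$, this is the stated formula.
\end{proof}

In this case all the objects in the proof are elementary. With $\omega=\frac12\sqrt{\xi^2+\pi^2}$,
$$A=\cos\omega+\frac{i\xi\sin\omega}{2\omega},\quad B=\frac{\pi\sin\omega}{2\omega},\quad\xi_k=\pi\sqrt{4k^2-1},\quad\nu_k=\frac{8k^2}{\pi^3(4k^2-1)^2}$$
for $k\geq 1$. As a check, $\sum_{k\ne0}\nu_k=\frac1{4\pi}=\int(\frac12-x)u^q$.

\begin{proof}[Proof of the Proposition]
For $\alpha=2$, equations \eqref{EL} and \eqref{weak} give $\kappa q_0=2\pair Gx=1$ and $\kappa q'=2X_t(0)=-2\cos2\theta$. Thus
$$\theta''=-2q_0\cos2\theta,\qquad q^2=q_0^2-2q_0\sin2\theta .$$
We have $\theta(1/2)=\pi/4$. Also $q(1/2)>0$, since otherwise uniqueness for this differential equation would make $\theta$ constant. So $\mu=2/q_0$ lies in $(0,1)$, and $\theta'$ has the stated form. The identity $\int_0^{\pi/2}d\theta/q=1$ is the equation for $\mu$, whose left side is strictly increasing in $\mu$. The formula for $M$ follows from \eqref{const}.

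Finally, $|A|^2=M^2\xi^2+O(\xi^4)$ and $B=1-\frac12(\lambda-\frac14)\xi^2+O(\xi^4)$. So \eqref{unit} gives $\lambda=\frac14+M^2$, and \eqref{const} gives $c_2$.
\end{proof}

\section{Proof of Theorem \ref{t3}}

The argument follows the same plan, but all sums are finite and the phases can be computed directly. In this section $F(z)$ and $G(z)=\sum g_jz^j$ are the entries of the first column of \eqref{prod}. They are real polynomials of degree at most $n$, with $F(1)=0$ and $G(1)=1$.

\subsection{The weights} Write $F(z)=(1-z)\sum u_jz^j$. Choose potentials in $\Q$ that concentrate mass $\beta$ at $0$ and at $1$, and mass $\gamma$ at each of $1/n,\dots,(n-1)/n$. Their propagators converge to \eqref{prod} with $z=e^{-s/n}$. The corresponding kernels $u^q$ are uniformly bounded and nonnegative, and their Laplace transforms converge to $F(e^{-s/n})/s$. So they converge weakly to the step function with value $u_j$ on $[j/n,(j+1)/n)$. Hence $u_j\ge0$.

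Now let $z=e^{-i\xi}$ with $0\le\xi\le2\pi$, and put
$$c=\cos\frac\xi2,\qquad d=\sin\frac\xi2,\qquad\omega=\arccos(c\cos\gamma),\qquad U=\frac{\sin n\omega}{\sin\omega}.$$
The matrix $W=e^{i\xi/2}O(\gamma/2)DO(\gamma/2)=cO(\gamma)+id\Lambda$ has determinant $1$ and trace $2\cos\omega$. Therefore
$$W^n=\cos n\omega\cdot I+U(c\sin\gamma\cdot J+id\Lambda).$$
The product \eqref{prod} equals $e^{-in\xi/2}O(\delta)W^nO(\delta)$ with $2\delta=\pi/2-n\gamma$, and $O(\delta)\Lambda O(\delta)=\Lambda$. So $A=e^{in\xi/2}F$ and $B=e^{in\xi/2}G$ are given by
\begin{equation}\label{AB}
\begin{aligned}
A&=\sin n\gamma\cos n\omega-cU\sin\gamma\cos n\gamma+idU,\\
B&=\cos n\gamma\cos n\omega+cU\sin\gamma\sin n\gamma,
\end{aligned}
\end{equation}
and $|A|^2+B^2=1$. Since $B$ is real, $g_j=g_{n-j}$.

If $\gamma=\pi/(2n)$, then $B(\pi)=0$. If $\gamma<\pi/(2n)$, we claim that
$$(-1)^kB(2\pi k/n)>0\qquad\text{for }0\le k\le n .$$
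Since $B(2\pi-\xi)=(-1)^nB(\xi)$, we may assume that $\xi=2\pi k/n\le\pi$. Then $c\ge0$ and $\xi/2\le\omega\le\xi/2+\gamma$. So $n\omega-k\pi\in[0,\pi/2)$, and the claim follows from \eqref{AB}. Thus $G$ has $n$ simple zeros $z_k=e^{-i\xi_k}$, where
\begin{equation}\label{inter}
\frac{2\pi(k-1)}n<\xi_k<\frac{2\pi k}n,\qquad(-1)^kB'(\xi_k)>0\qquad(1\le k\le n).
\end{equation}

In both cases $\max_{|z|=1}|F|=1$. Next, expand
$$\sum_ju_je^{-i(j-(n-1)/2)\xi}=\frac{A}{2id}$$
to first order at $\xi=0$, using $\omega=\gamma+\frac18\xi^2\cot\gamma+O(\xi^4)$. This gives $\sum u_j=\sin n\gamma/(2\sin\gamma)$ and the stated values of $S(v^{n,\gamma})$ and $\ell(v^{n,\gamma})$.

\subsection{The summation formula} Assume now that $\frac\pi{2n+2}\le\gamma<\frac\pi{2n}$, and put
$$\vartheta=\frac12\Big(1-\frac{\cos n\gamma}{\sin\gamma}\Big)\in\Big[0,\frac12\Big),\qquad\lambda=\frac n2-\vartheta .$$
Define $\rho_j$ for $j\ge0$ by
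$$\sum_{j\ge0}\rho_jz^j=\frac{m(z)}{G(z)},\qquad m(z)=\sum_{j\ge0}(j+\vartheta)z^j=\frac{\vartheta+(1-\vartheta)z}{(1-z)^2},$$
and let $\rho_j=0$ for $j<0$. The rational function $(1-z^n)/G(z)$ takes opposite values at $0$ and $\infty$. Comparing poles and using \eqref{inter}, we get
$$\frac{1-z^n}{G(z)}=\sum_{k=1}^ne_k\frac{z_k+z}{z_k-z},\qquad e_k=-\frac{\sin(n\xi_k/2)}{B'(\xi_k)}>0 .$$
Its Taylor coefficients are real. After division by $(1-z)^2$, the coefficient of $z^j$ is therefore the sum of Fej\'er kernels
$$\sum_{k=1}^ne_k\frac{\sin^2((j+1)\xi_k/2)}{\sin^2(\xi_k/2)} .$$
This is nonnegative, and for $j<n$ its first term is positive. Dividing by $1-z^n$, we see that all coefficients of $1/((1-z)^2G(z))$ are positive. Hence $\rho_j>0$ for $j\ge1$ and $\rho_0\ge0$, with $\rho_0=0$ when $\vartheta=0$.

Let $h_j=\lambda-j+\rho_{j-n}$. Since $g_l=g_{n-l}$ and $\sum g_l=1$, we have $\sum_lg_lh_{j+l}=0$ for all $j\ge0$. The zeros of $G$ are simple and closed under inversion, so $h_j=\sum_kb_kz_k^{-j}$ for some constants $b_k$. The residue of $\sum h_jz^j$ at $z_k$ gives $b_k=-z_k^{n-1}m(z_k)/G'(z_k)$. With all functions evaluated at $\xi_k$, this means that
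$$\frac{b_k}{1-\overline{z_k}}=e^{-in\xi_k/2}\,\frac{c-i(1-2\vartheta)d}{8d^3B'} .$$
On the other hand, at a zero of $B$ formula \eqref{AB} gives $U\ne0$ and
\begin{equation}\label{Anode}
A=-\frac{U\sin\gamma}{\cos n\gamma}\big(c-i(1-2\vartheta)d\big).
\end{equation}
Thus
$$b_k=\nu_kF(z_k)(1-\overline{z_k}),\qquad\nu_k=-\frac{\cos n\gamma}{8d^3UB'\sin\gamma}.$$
To see that $\nu_k>0$, let $y=\cos\omega$ and let $Q(y)=\cos n\omega$ be the Chebyshev polynomial. Then
$$\frac BU=n\cos n\gamma\,\frac{Q(y)}{Q'(y)}+y\tan\gamma\sin n\gamma .$$
Because $Q$ has only real zeros, this has a positive derivative in $y$ away from its poles. Since $dy/d\xi<0$, we get $UB'<0$ at $\xi_k$, as required.

For a moving average with finite lag, write $v(z)=\sum v_jz^j$. Summing $h_jv_j$ over $j$ gives
\begin{equation}\label{disc}
\lambda-\ell(v)+\sum_{j\ge n}\rho_{j-n}v_j=\sum_{k=1}^n\nu_kF(z_k)\,\overline{(1-z_k)v(z_k)} .
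\end{equation}

\subsection{Conclusion} By \eqref{disc}, every moving average satisfies
\begin{equation}\label{line}
\ell(v)\ge\lambda-S(v)\sum_{k=1}^n\nu_k .
\end{equation}
Equality holds exactly when $\rho_{j-n}v_j=0$ for all $j$ and $(1-z_k)v(z_k)=S(v)F(z_k)$ for all $k$.

Suppose that $v$ gives equality and has $S(v)=\varepsilon$. Then $v$ has the least lag subject to $S\le\varepsilon$, and any other minimizer $\tilde v$ also gives equality and has $S(\tilde v)=\varepsilon$. The polynomials $v(z)$ and $\tilde v(z)$ have degree at most $n$ and agree at $1,z_1,\dots,z_n$. So $v=\tilde v$.

The weights $v^{n,\gamma}$ give equality in \eqref{line}. Their roughness is continuous in $\gamma$ and takes the values $2\tan\frac\pi{2n+2}$ and $2\sin\frac\pi{2n}$ at the two ends of the range of $\gamma$. This proves case (1).

For case (2) let $\gamma=\pi/(2n+2)$. Then $\vartheta=0$, $\rho_0=0$ and
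$$B=\sin\gamma\,\frac{\sin(n+1)\omega}{\sin\omega}.$$
At a zero of $B$ we have $U=-\cos(n+1)\omega$, so \eqref{Anode} gives
$$F(z_k)=e^{-i(n+1)\xi_k/2}\cos(n+1)\omega .$$
By \eqref{AB} with $n+1$ in place of $n$, the polynomial that defines $v^{n+1,\gamma}$ takes the same value at $z_k$. Hence $v^{n+1,\gamma}$ also gives equality in \eqref{line}. Since $\ell$ is linear and $S$ is convex, equality holds on the whole segment between $v^{n,\gamma}$ and $v^{n+1,\gamma}$, and $S$ is affine there. Its values at the two ends are $2\tan\gamma$ and $2\sin\gamma$. This proves case (2). \qed

\end{document}
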